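# Sub-neV axion dark matter from the finite-density potential of heavy quarks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Long-lived heavy quarks in KSVZ-type models can dominate the early Universe and dilute the axion abundance, allowing dark matter masses down to $m_a\approx6\times10^{-9}$ eV. We show that this is the limit of dilution alone, and that heavy quarks can overcome it. If their masses depend on the axion field, the quarks hold the axion in place while they dominate and then release it adiabatically. We give two models in which this happens without spoiling the solution to the strong CP problem. Both have about fifty colour triplets, domain wall number one and no Landau pole below $10^{18}$ GeV, and neither adds a scalar or a gauge group to KSVZ. In the first, the Peccei–Quinn symmetry breaks after inflation, the initial angle is erased, and the misalignment window extends to $m_a\approx8\times10^{-10}$ eV. In the second, the symmetry breaks before inflation, and a calculation to exponential accuracy gives $m_a\approx6\times10^{-11}$ eV for an initial angle of one radian.

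## 1 Introduction

The QCD axion would account for both dark matter and the absence of strong CP violation. Its mass follows from the decay constant $f_a$ and the topological susceptibility $\chi=(75.5\ {\rm MeV})^4$ [1],

$$m_a=\frac{\sqrt\chi}{f_a}=5.7\times10^{-9}\,{\rm eV}\left(\frac{10^{15}\,{\rm GeV}}{f_a}\right).\tag{1.1}$$

Haloscopes are being designed for masses below a neV [2]. In standard cosmology such axions are greatly overproduced unless the initial angle $\theta_i$ is small. If the Peccei–Quinn (PQ) symmetry breaks after inflation, even that choice is unavailable.

The *preferred axion models* [3] are the KSVZ models whose heavy quarks $Q$ decay early enough and cause no low Landau pole. Cheek, Osiński and Roszkowski [4] observed that these quarks can drive a period of early matter domination (EMD). The resulting dilution extends the window to $m_a\approx6\times10^{-9}$ eV. Di Luzio, Hoof, Marinissen and Plakkot [5] included models with many quarks. With a Planck-scale cutoff and the anharmonic average over $\theta_i$, they found $f_a\lesssim3\times10^{14}$ GeV and decay operators of dimension $d\le7$. These results respect the general bound $f_a\lesssim10^{15}$ GeV from entropy injection [6]. To our knowledge, no mechanism based on heavy quarks alone has gone beyond it.

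In this paper we do so by letting the quarks exert a force on the axion. We build on two known ideas.

The first is Linde's observation that a large Hubble-induced mass suppresses scalar oscillations exponentially [7]. For the axion, a temporary mass has been obtained from hidden monopoles [8, 9] and from a coupling to curvature [10]. Ref. [9] reaches $f_a\sim10^{16}$ GeV by aligning the early and late minima. Other routes to large $f_a$ use early confinement [11] or very long low-scale inflation [12].

The second is that collective breaking [13] or a $Z_N$ symmetry [14] makes the vacuum potential of a Goldstone boson exponentially small, while a medium need not share the cancellation [15].

What is new here is the construction of KSVZ models in which the dominating quarks supply the temporary mass. We show how the required quark populations arise and calculate the resulting window. No alignment of the minima is needed.

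Section 2 defines the models. In section 3 we first estimate the effect and then solve for the abundance. Section 4 examines the constraints, and section 5 concludes. All numbers come from evaluating the formulae given.

## 2 Axion models with field-dependent quark masses

We write the PQ scalar as $\Phi=(f_a/\sqrt2)e^{i\alpha}$. The physical strong CP angle $\theta$ differs from $\alpha$ by a constant. We use $M_P=2.435\times10^{18}$ GeV and $M_{\rm Pl}=\sqrt{8\pi}M_P$.

Suppose that the mean mass of the relic quarks behaves near its minimum as

$$m_Q(\theta)\simeq m_Q\left[1+\tfrac12\delta\,(\theta-\theta_0)^2\right].\tag{2.1}$$

We will need $\delta\gtrsim10^{-5}$. For a single quark this is excluded, since its vacuum energy, of order $\delta m_Q^4/16\pi^2$, would overwhelm $\chi$. With $N$ quarks the vacuum energy sums over all mass eigenstates, whereas the matter density counts only the occupied ones. The first sum can cancel while the second does not.

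### 2.1 Model I: a ring of KSVZ quarks

Take an odd number $N$ of quarks in the representation $(3,1,-1/3)$, with

$$-\mathcal L=\sum_{j=1}^N\left(y\,\Phi_j\,\overline Q_{jL}Q_{jR}-\mu\,\overline Q_{j+1,L}Q_{jR}\right)+{\rm h.c.},\qquad Q_{N+1}\equiv Q_1.\tag{2.2}$$

Here $\Phi_j=\Phi$ for odd $j$ and $\Phi_j=\Phi^\dagger$ for even $j$. At $\mu=0$ this is a multi-quark model with opposite PQ charges, of the type catalogued in refs. [5, 16]. The anomalies cancel in pairs except for one, so $N_{\rm DW}=1$.

If any one of the $N$ links $\mu$ is removed, PQ charges can be assigned along the remaining chain. At every order in perturbation theory, PQ violation therefore requires the product of all the links.

Let $m=yf_a/\sqrt2$ and $\epsilon=|\mu|/m<1$. The only phase that survives rephasing of the quarks is $\varphi=\alpha-N\arg\mu\equiv\theta-\theta_0$. Thus $\theta_0$ is a parameter of the Lagrangian, with the same value everywhere. Sharing $\varphi$ equally among the links makes the mass matrix circulant. Its eigenstates are plane waves on the ring, with masses

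$$m_k=m\left|1-\epsilon\,e^{i(\varphi+2\pi k)/N}\right|.\tag{2.3}$$

For $|\varphi|<\pi$ the lightest is $k=0$, with $m_0^2=m^2[(1-\epsilon)^2+4\epsilon\sin^2(\varphi/2N)]$. This has the form (2.1), up to relative corrections of order $\varphi^2/N^2$ in the quadratic term, with

$$\delta=\frac{\epsilon}{N^2(1-\epsilon)^2}.\tag{2.4}$$

Our benchmark is

$$N=49,\qquad m=3\times10^{14}\ {\rm GeV},\qquad\epsilon=0.04,\qquad\delta=1.81\times10^{-5}.\tag{2.5}$$

### 2.2 Model II: quarks with conserved flavours

Take one ordinary KSVZ quark $(3,1,2/3)$ with a mass of order $f_a$, so that again $N_{\rm DW}=1$. Add $N$ quarks $(3,1,-1/3)$ with

$$-\mathcal L=\sum_{k=1}^N\overline Q_k\left[M-\left(y\,\omega^k\Phi+{\rm h.c.}\right)\right]Q_k,\qquad\omega=e^{2\pi i/N}.\tag{2.6}$$

Each flavour number is conserved. The couplings are related by the symmetry $\Phi\to\omega\Phi$, $Q_k\to Q_{k+1}$, under which the KSVZ quark rotates chirally. Only the anomaly breaks this symmetry. The masses are

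$$m_k=M(1-\eta\cos\varphi_k),\qquad\varphi_k=\theta-\beta+\frac{2\pi k}N,\qquad\eta=\frac{\sqrt2|y|f_a}{M},\tag{2.7}$$

where $\beta$ is a constant. Our benchmark is

$$N=55,\qquad M=10^{15}\ {\rm GeV},\qquad\eta=0.1.\tag{2.8}$$

In this model $\delta$ and $\theta_0$ depend on the flavour abundances, which we find in section 3.3.

## 3 Heavy $Q$ domination and the axion abundance

During $Q$ domination, $H=2/3t$ and $\rho_Q=4M_P^2/3t^2$. Eq. (2.1) then gives the axion an additional mass $c/t$, where

$$c=\frac2{\sqrt3}\sqrt\delta\,\frac{M_P}{f_a}.\tag{3.1}$$

This competes with Hubble friction once $\delta\gtrsim(f_a/M_P)^2$, so a very weak dependence of $m_Q$ on $\theta$ is enough. As the quarks dilute, the minimum of the total potential moves from $\theta_0$ to zero, around the time $t=c/m_a$. For $c\gtrsim1$ the field can follow it, and we expect little oscillation to remain.

Write the late-time oscillation as $\theta\simeq\mathcal A\sin(m_at+{\rm const})/m_at$. Its energy density is $f_a^2\mathcal A^2/2t^2$, so

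$$\frac{\rho_a}{\rho_Q}=\frac38\,\mathcal A^2\frac{f_a^2}{M_P^2}.\tag{3.2}$$

A dominating species of width $\Gamma$ leaves a comoving entropy $S=1.83\,g_\star^{1/4}\rho_Qa^3/\sqrt{\Gamma M_{\rm Pl}}$, with $\rho_Qa^3$ evaluated before the decay [17]. Define $T_{\rm dec}$ by $\Gamma=H_{\rm rad}(T_{\rm dec})$, as in ref. [4]. Then $\rho_Qa^3/S=0.704\,T_{\rm dec}$. The observed value $\rho_{\rm DM}/s=0.437$ eV gives

$$\frac{\Omega_a}{\Omega_{\rm DM}}=\left(\frac{\mathcal Af_a}{f_\star}\right)^2,\qquad f_\star=1.81\times10^{15}\,{\rm GeV}\left(\frac{3\,{\rm MeV}}{T_{\rm dec}}\right)^{1/2}.\tag{3.3}$$

For $c=0$ and a constant axion mass, $\mathcal A=\theta_i$. The post-inflationary average $\theta_i=\pi/\sqrt3$ and the limit $T_{\rm dec}\ge3$ MeV used in ref. [4] then give $m_a\ge5.7\times10^{-9}$ eV. This reproduces the edge found there numerically. The bound does not involve the mass, number or decay operator of the quarks, so changing these cannot improve it.

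A recent analysis requires $T_{\rm RH}>5.96$ MeV, with the convention $\Gamma=3H_{\rm rad}(T_{\rm RH})$ [18]. This corresponds to $T_{\rm dec}>10.3$ MeV, or $\Gamma>4.8\times10^{-23}$ GeV. We give results for both limits.

### 3.1 Full analytic treatment

Let $x=m_at$. The radiation from $Q$ decays has density $\rho_R=\frac65\Gamma HM_P^2$. For $f_a\ge4\times10^{15}$ GeV and $T_{\rm dec}\le10.3$ MeV, this implies $T\lesssim90\ {\rm MeV}\,x^{-1/4}$. At $x\gtrsim1$, where the QCD force matters, the susceptibility is therefore within a few per cent of its vacuum value [1], and we take $m_a$ to be constant. Since $\Gamma/m_a<10^{-3}$ throughout, the eventual decay of the quarks removes their potential adiabatically.

In the harmonic approximation the equation of motion is

$$\theta''+\frac2x\theta'+\frac{c^2}{x^2}(\theta-\theta_0)+\theta=0.\tag{3.4}$$

This is the equation studied by Linde [7]. We need its solution at moderate $c$, including the prefactor.

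Put $\theta=\theta_0(1-x^{-1/2}w)$ and $\nu=\sqrt{c^2-1/4}$. Eq. (3.4) becomes Lommel's equation,

$$x^2w''+xw'+(x^2+\nu^2)w=x^{5/2}.\tag{3.5}$$

The solution with $\theta\to\theta_0$ as $x\to0$ is $w=s_{3/2,i\nu}(x)$. The two Lommel functions are related by [19, §11.9]

$$S_{p,q}=s_{p,q}+2^{p-1}\Gamma\!\left(\tfrac{p+q+1}2\right)\Gamma\!\left(\tfrac{p-q+1}2\right)\left[\sin\tfrac{(p-q)\pi}2\,J_q-\cos\tfrac{(p-q)\pi}2\,Y_q\right].\tag{3.6}$$

For $p=3/2$, $q=i\nu$ and large $x$, we have $S_{p,q}=x^{1/2}(1-c^2/x^2+\dots)$, and the square bracket tends to $\sqrt{2/\pi x}\,\sin x$. Hence

$$\theta=\theta_0A(c)\,\frac{\sin x}x+O(x^{-2}),\qquad A(c)=\frac2{\sqrt\pi}\,\Gamma\!\left(\frac54+\frac{i\nu}2\right)\Gamma\!\left(\frac54-\frac{i\nu}2\right).\tag{3.7}$$

At $c=0$ we have $i\nu=\pm1/2$ and $A=1$, as required. For $c\gtrsim1.5$, Stirling's formula gives

$$A(c)\simeq\sqrt{2\pi}\,\frac{c^2}{\sqrt\nu}\,e^{-\pi\nu/2}\left(1+\frac1{16\nu^2}\right).\tag{3.8}$$

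For example, $A=0.35$, $0.127$ and $0.040$ at $c=2$, $3$ and $4$.

Other initial conditions add the homogeneous solutions $x^{-1/2}J_{\pm i\nu}(x)$. For $c>1/2$ these fall as $x^{-1/2}$ at small $x$. A displacement $\Delta\theta$ at a time $t_1\ll1/m_a$ therefore changes $\mathcal A$ only by

$$\Delta\mathcal A\sim\Delta\theta\,\sqrt{c\,m_at_1}.\tag{3.9}$$

### 3.2 PQ breaking after inflation (Model I)

We follow the thermal history of ref. [4]. The quarks decouple from the plasma and, by the estimate given there, dominate from $T\sim10^{12}$ GeV. At first all $N$ levels are populated and their forces on the axion nearly cancel. We must show that the quarks reach the lowest level early.

They do so by emitting axions. In eq. (2.2) a fluctuation of the axion couples to site $j$ with sign $(-1)^{j+1}$. The scalar and pseudoscalar couplings between plane waves $k$ and $l$ therefore satisfy $|g_S|^2+|g_P|^2=m^2|s_{kl}|^2/f_a^2$, where

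$$|s_{kl}|=\frac1N\left|\sum_{j=1}^N(-1)^je^{2\pi i(l-k)j/N}\right|=\frac1{N|\cos[\pi(l-k)/N]|}\ge\frac1N.\tag{3.10}$$

With $\Delta=m_l-m_k\ll m$, the two-body width is

$$\Gamma_{l\to k}=\frac{m_l^2-m_k^2}{16\pi m_l^3}\left[|g_S|^2(m_l+m_k)^2+|g_P|^2\Delta^2\right]\gtrsim\frac{\Delta^3}{8\pi N^2f_a^2}.\tag{3.11}$$

The smallest gap to the ground state is $\Delta\simeq2\pi\delta\,m(\pi-|\varphi|)$. Away from the unstable point $|\varphi|=\pi$, the benchmark has $\Delta\gtrsim3\times10^{10}$ GeV. Every excited level then decays at a rate $\Gamma_{l\to0}\gtrsim10^{-5}$ GeV.

Since $m_a\sim10^{-18}$ GeV, the potential (2.1) is in place by $m_at_1\sim10^{-13}$. Eq. (3.9) shows that the initial angle contributes only $\Delta\mathcal A\sim10^{-6}$. All patches, apart from those starting extremely close to $|\varphi|=\pi$, thus end with the same abundance,

$$\boxed{\ \frac{\Omega_a}{\Omega_{\rm DM}}=\left[\frac{\theta_0\,A(c)\,f_a}{f_\star}\right]^2,\qquad c=\frac{1.196\times10^{16}\ {\rm GeV}}{f_a}.\ }\tag{3.12}$$

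Setting $\Omega_a=\Omega_{\rm DM}$ and using eq. (3.8) gives table 1.

| $T_{\rm dec}$ | Dilution only | $\theta_0=\pi/\sqrt3$ | $\theta_0=1$ | $\theta_0=0.5$ |
|---|---|---|---|---|
| 3 MeV | 5.7 | 1.2 (2.52) | 1.0 (2.10) | 0.77 (1.61) |
| 10.3 MeV | 10.6 | 1.4 (2.96) | 1.2 (2.54) | 0.98 (2.05) |

**Table 1.** Axion dark matter mass in neV for post-inflationary breaking, with $c$ in brackets. The second column uses the average $\theta_i=\pi/\sqrt3$. The range of $\theta_0$ is the one regarded as untuned in ref. [4].

The window extends downwards by a factor between about five and eleven. Larger masses follow from lowering $\epsilon$ or raising $T_{\rm dec}$.

The main approximation is the harmonic QCD potential. The true force is $\chi\theta(1-0.058\,\theta^2+\dots)$ [1], and $\theta\approx\theta_0/2$ when the two potentials are comparable. The correction is therefore small for $\theta_0\le1$, and the third column is the least accurate. The masses are also insensitive to such errors. Across the table, $d\ln(A/c)/d\ln c\lesssim-2.3$, so even a 50% increase in $A$ would raise $m_a$ by less than 20%.

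### 3.3 PQ breaking before inflation (Model II)

Now let the axion have a uniform initial value $\theta_i$, and let the highest temperature reached, $T_R$, lie well below $M$. The plasma produces $Q_k\overline Q_k$ pairs at a rate per volume

$$\langle\sigma v\rangle n_{\rm eq}^2\propto m_kT^3e^{-2m_k/T}.\tag{3.13}$$

For rapid reheating and $\langle\sigma v\rangle\sim\pi\alpha_s^2/m_k^2$, integration gives the yields $Y_k\sim10^{-6}(M_P/T_R)e^{-2m_k/T_R}$. These are too small for annihilation to matter. For $M/18\lesssim T_R\le M/15$, the benchmark quarks start to dominate at a temperature between roughly $10$ GeV and a few TeV.

Production favours the flavours that are lightest at $\theta=\theta_i$. Integrating eq. (3.13) over any history with $T\le T_R$ gives $-d\ln Y/dm\ge2/T_R-1/m$. Evaluating $\varphi_k$ at $\theta_i$, we can therefore write

$$Y_k=e^{z\cos\varphi_k}\,h(\cos\varphi_k),\qquad z=\eta\left(\frac{2M}{T_R}-\frac1{1-\eta}\right),\tag{3.14}$$

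with $h$ non-decreasing.

Averages over flavours equal integrals over $\varphi$, up to negligible Fourier harmonics of order $N$. The weight is even in $\varphi$, so $\langle\sin\varphi\rangle=0$. Two non-decreasing functions of the same variable have non-negative covariance, so $h$ can only increase $\langle\cos\varphi\rangle$. Hence $\langle\cos\varphi\rangle\ge I_1(z)/I_0(z)$, where $I_0$ and $I_1$ are modified Bessel functions.

The flavour numbers are conserved afterwards. With $n_Q$ the total number density, the energy at any later $\theta$ is

$$\sum_kn_km_k(\theta)=n_QM\left[1-\delta\cos(\theta-\theta_i)\right],\qquad\delta\ge\eta\,\frac{I_1(z)}{I_0(z)}.\tag{3.15}$$

The quarks thus create a minimum at the angle at which they were produced. Unlike eq. (2.4), its curvature has no factor $1/N^2$. For $T_R\le M/15$ we find $z\gtrsim2.9$ and $\delta\ge0.08$. To leading order in $\delta$,

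$$c\gtrsim8\left(\frac{10^{17}\,{\rm GeV}}{f_a}\right).\tag{3.16}$$

Taking $T_R=M/10$ would lower this by only 8%.

For small $\theta_i$, eq. (3.7) applies with $\theta_0=\theta_i$. For angles of order one and large $c$, anharmonicity changes the exponent and must be included. We use the cosine form of the QCD potential, as in refs. [4, 5]. The two potentials then combine exactly into

$$V=-\chi|Z|\cos(\theta-\arg Z),\qquad Z=1+\frac{c^2}{x^2}e^{i\theta_i}.\tag{3.17}$$

For $|\theta_i|<\pi$ there is a single, smoothly moving minimum, so the field is never trapped. In units of $m_a$, the frequency about this minimum is

$$\varpi=\left(1+\frac{2c^2}{x^2}\cos\theta_i+\frac{c^4}{x^4}\right)^{1/4}.\tag{3.18}$$

To exponential accuracy, a slow change excites an amplitude $\exp(-{\rm Im}\int^{x_0}\varpi\,dx)$, where $x_0$ is the nearest complex singularity [20]. Here $x_0=c\,e^{i(\pi-|\theta_i|)/2}$. Integrating along $x=ce^{iu}$ gives $\mathcal A\propto e^{-cK(\theta_i)}$, with

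$$K(\theta_i)=\int_0^{(\pi-|\theta_i|)/2}\left[2(\cos2u+\cos\theta_i)\right]^{1/4}\cos\frac u2\,du=\frac\pi2\,\frac{\int_{|\theta_i|}^\pi\sqrt{\sin v}\,dv}{\int_0^\pi\sqrt{\sin v}\,dv}.\tag{3.19}$$

The second equality follows from the Mehler–Dirichlet formula [19, eq. 14.12.1]. It expresses the integral through $\sin^{3/4}|\theta_i|\,P^{-3/4}_{-1/4}(-\cos\theta_i)$, which is proportional to the incomplete beta function $B_{\cos^2(\theta_i/2)}(\frac34,\frac34)$. The limit $K(0)=\pi/2$ agrees with eq. (3.8). At $\theta_i=0.5$, $1$ and $\pi/\sqrt3$ we obtain $K=1.42$, $1.15$ and $0.63$.

We have not derived the prefactor at finite angle. We estimate it by its harmonic value,

$$\mathcal A\sim\sqrt{2\pi}\,|\theta_i|\,c^{3/2}e^{-cK(\theta_i)}.\tag{3.20}$$

At $f_a=10^{17}$ GeV this gives $\mathcal A\sim3\times10^{-4}$ for $\theta_i=0.5$ and $6\times10^{-3}$ for $\theta_i=1$. Eq. (3.3) allows $\mathcal A\lesssim10^{-2}$ even at $T_{\rm dec}=10.3$ MeV. For $\theta_i=\pi/\sqrt3$ the same comparison allows $f_a=5\times10^{16}$ GeV. The window therefore reaches

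$$m_a\approx6\times10^{-11}\,{\rm eV}\quad(\theta_i=1),\qquad m_a\approx1\times10^{-10}\,{\rm eV}\quad(\theta_i=\pi/\sqrt3).\tag{3.21}$$

A prefactor ten times larger would raise these masses by about 25%.

At $\eta=0$ axions are overproduced whenever $f_a>f_\star/|\theta_i|$. By continuity, every $f_a$ between this value and the edge (3.21) gives $\Omega_a=\Omega_{\rm DM}$ for some $\eta\le0.1$. Near the edge the abundance is sensitive to the couplings, with $d\ln\Omega_a/d\ln c\approx-15$.

## 4 Constraints on the extended window

### 4.1 The strong CP angle

The one-loop vacuum energy is $-(3/16\pi^2)\sum_km_k^4\ln m_k^2$, plus polynomial terms whose sums do not depend on $\theta$. The sum over $k$ keeps only Fourier harmonics that are multiples of $N$. For $N>p$, the coefficient of $u^N$ in $(1-u)^p\ln(1-u)$ is

$$\frac{(-1)^{p+1}\,p!}{N(N-1)\cdots(N-p)}.$$

Model I has $p=2$. In Model II we can write $m_k\propto|1-\epsilon e^{i\varphi_k}|^2$ with $\eta=2\epsilon/(1+\epsilon^2)$, so $p=4$. Up to relative corrections of order $\epsilon^2$,

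$$V_{\rm I}=\frac{3m^4\epsilon^N\cos(\theta-\theta_0)}{4\pi^2(N-1)(N-2)},\qquad V_{\rm II}=\frac{18M^4\epsilon^N\cos N(\theta-\beta)}{\pi^2(N-1)(N-2)(N-3)(N-4)}.\tag{4.1}$$

The induced angle is at most $\max|V'|/\chi$. This is $3\times10^{-11}$ for benchmark I and $1\times10^{-12}$ for benchmark II, both below the bound of $10^{-10}$.

By the arguments of section 2, higher loops carry the same factor $\epsilon^N$. Even if they increased its coefficient fifty-fold, an 8% reduction in $\epsilon$ would compensate. As in refs. [3–5], we assume that no other source of explicit PQ breaking is significant.

### 4.2 Landau poles and the mass texture

With $n$ heavy triplets, the two-loop QCD running is

$$\frac{d\alpha_s^{-1}}{d\ln E}=-\frac{b_1}{2\pi}-\frac{b_2\alpha_s}{8\pi^2},\qquad b_1=\frac{2n}3-7,\qquad b_2=\frac{38n}3-26.\tag{4.2}$$

Setting $r=b_2/4\pi b_1$, the pole lies at

$$\ln\frac{\Lambda_{\rm LP}}{m_Q}=\frac{2\pi}{b_1}\left[\alpha_s^{-1}-r\ln\left(1+\frac{\alpha_s^{-1}}r\right)\right]_{E=m_Q}.\tag{4.3}$$

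The benchmarks have $(n,\alpha_s^{-1})=(49,41.0)$ and $(56,42.4)$. These give $\Lambda_{\rm LP}\approx1.7\times10^{18}$ GeV and $2\times10^{18}$ GeV, above the $10^{18}$ GeV threshold of ref. [5]. The hypercharge pole lies above $M_{\rm Pl}$.

Model I also needs nearly equal Yukawa couplings. A random fractional spread $W$ mixes plane waves with matrix element $Wm/\sqrt N$. This must be smaller than the gap $2\pi^2\delta\,m$, which requires $W\lesssim10^{-3}$. No exact symmetry enforces this, so it is an assumption of the model. It is radiatively stable, because gauge corrections are flavour-blind and $y^2/16\pi^2\approx3\times10^{-5}$. In Model II the corresponding equalities follow from the $Z_N$ symmetry.

### 4.3 Decays and $\Delta N_{\rm eff}$

In Model I we couple only one site to the Standard Model, so that the decay operator closes no shorter loop in flavour space. The dimension-9 operator $\lambda(\Phi^\dagger/M_{\rm Pl})^5\,\overline q_LHQ_{1R}$ gives

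$$\Gamma=\frac{|\lambda|^2m}{16\pi N}\left(\frac{f_a}{\sqrt2M_{\rm Pl}}\right)^{10}\approx3\times10^{-24}\,{\rm GeV}\,|\lambda|^2\left(\frac{f_a}{6\times10^{15}\,{\rm GeV}}\right)^{10}.\tag{4.4}$$

The last column of table 1 corresponds to $|\lambda|\approx0.4$ and $5$. A $d=9$ operator is thus viable with a Planck-scale cutoff.

In Model II we use the $Z_N$-symmetric coupling $\lambda\sum_k\overline q_LHQ_{kR}$, with $\lambda\approx1.5\times10^{-18}$. Its smallness is technically natural, since it alone breaks the flavour numbers. The flavour mixing it induces is of order $\lambda^2M$ and is negligible.

Operators that give $Q\to a\,d$ must be subdominant, in order to satisfy the $\Delta N_{\rm eff}$ limits of refs. [4, 21]. The axions emitted in the transitions (3.11) are harmless. Their energy fraction falls by $(\Gamma t_1)^{2/3}\lesssim10^{-11}$ during the EMD phase.

### 4.4 Initial conditions and effects not included

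For a potential $\lambda_\Phi(|\Phi|^2-f_a^2/2)^2$, the quarks of Model I give $\Phi$ a thermal mass squared $Ny^2T^2/4$. The PQ symmetry is restored above $T\simeq2f_a\sqrt{\lambda_\Phi/N}/y$. This is about $8\times10^{14}$ GeV for $\lambda_\Phi=10^{-3}$, which is within reach of reheating.

Model II is subject to the isocurvature bound $|\partial\ln\Omega_a/\partial\theta_i|\,H_I/2\pi f_a\lesssim9\times10^{-6}$ [10]. The derivative is of order ten, so $H_I\lesssim5\times10^{11}$ GeV at $f_a=10^{17}$ GeV. The benchmark temperature needs only $H_I\gtrsim10^{10}$ GeV.

Like refs. [4, 5], we have treated the quarks as a homogeneous fluid, neglecting their clustering and their annihilation after confinement. We have also counted only misalignment axions. In Model I the quark potential attaches a wall to each string, but at $c\approx2$ the walls are weak compared with the string tension, and we do not claim that they remove the network. Axions from strings would raise the masses in table 1, as they would the earlier post-inflationary results. Model II has no strings. We have not addressed baryogenesis.

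## 5 Conclusions

Dilution by heavy quarks cannot bring the mass of untuned, post-inflationary axion dark matter below about $6\times10^{-9}$ eV. With the current limit on late decays, the floor is $10^{-8}$ eV. We have shown that the quarks can pass this floor if their masses depend on the axion. The dependence cancels in the vacuum but survives in the relic population, where it releases the axion adiabatically.

With post-inflationary breaking, thermal production and $N_{\rm DW}=1$, the misalignment abundance is given by eq. (3.12). The window then reaches $8\times10^{-10}$ eV with the decay temperature used previously, and $1\times10^{-9}$ eV with the current limit. With pre-inflationary breaking and conserved flavours it reaches about $6\times10^{-11}$ eV, where the exponent is derived and the prefactor estimated.

The cost is a sector of about fifty quarks with a structured mass matrix. In return, the models populate the lowest masses targeted by proposed haloscopes [2] without a small initial angle. The most useful next step would be to follow the string network of Model I in the presence of the quark potential.
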